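# Best responses need not converge on a commons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several players each split a budget among congestible resources. The Nash equilibrium is unique. Since Orda, Rom and Shimkin (1993), it has been open whether players who take turns playing best responses reach it. We show that they need not. Best responses can cycle on three parallel M/M/1 links, which disproves a conjecture of Brun, Prabhu and Seregina. For an open set of eight-player routing games, almost no trajectory starting near the equilibrium converges. The same happens with four loss-averse players in the fragile commons of Hota, Garg and Sundaram, once there are two fragile resources. Damping does not restore convergence, even in the continuous-time limit. We then give a different adjustment rule, using only observed loads, that converges from every starting point.

## 1. Introduction

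### The games

Player $i$ chooses amounts $x_{ie}\ge0$ for finitely many resources $e$. The load on $e$ is $X_e=\sum_i x_{ie}$.

In a **routing game** on parallel links [1], player $i$ must satisfy $\sum_e x_{ie}=d_i$ and minimizes $\sum_e x_{ie}c_e(X_e)$. The latencies $c_e$ are common to all players, convex, and have $c_e'>0$. The standard example is the M/M/1 delay $c_e(X)=1/(C_e-X)$, taken to be infinite for $X\ge C_e$.

In a **fragile commons** [2, 3], player $i$ must satisfy $\sum_e x_{ie}\le d_i$ and keeps the rest of her endowment in a safe resource. She maximizes
$$\sum_e x_{ie}^{\alpha_i}f_{ie}(X_e),\qquad f_{ie}=r_e^{\alpha_i}(1-p_e)-k_ip_e .$$
Here $r_e(X_e)>0$ is the net return and $p_e(X_e)$ is the failure probability, with $p_e(0)=0$ and $p_e=1$ on $[1,\infty)$. The prospect-theory parameters are the sensitivity $\alpha_i\in(0,1]$ and the loss-aversion index $k_i>0$.

Under **round-robin best response**, the players move in a fixed cyclic order, each playing her best response to the current strategies of the others.

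### What was known

Predictions made at equilibrium, such as the fragility bounds of [2], presuppose that players get there. Hota, Garg and Sundaram [2] proved that they do when there is one fragile resource and one safe resource. Their argument uses the potential of Dubey, Haimanko and Zapechelnyuk [4]. It needs scalar strategies, so it also applies to two links.

Pelekis et al. [3] extended the model to several fragile resources. They proved that the set of equilibria has measure zero when there are at least as many players as resources. They conjectured that this set is finite and that best responses converge.

For routing, Orda, Rom and Shimkin [1] proved that the equilibrium is unique. They proved convergence for two players on two links and left the general case open. Altman et al. [5] treated two links with linear costs. Grosu and Chronopoulos [6] based a load-balancing algorithm for M/M/1 servers on round-robin best response. Brun, Prabhu and Seregina [7] proved convergence for two players on any number of links, and for any number of players with linear latencies. They conjectured that their spectral-radius condition, which implies convergence, holds for convex latencies with any number of players and links.

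Recent work treats monotonicity and Frank–Wolfe dynamics [8], uniqueness on polymatroids [9], and computation by adjusting marginal costs [10, 11]. To my knowledge it leaves the best-response question open. The classical failures of best response concern other settings: simultaneous undamped moves [12], or indivisible demands with player-specific costs [13].

### Results

Say that a dynamic **fails robustly** in a game if both of the following hold.

- From Lebesgue-almost every profile in some neighbourhood of the equilibrium, the trajectory does not converge.
- This remains true after any sufficiently small change of the numerical parameters and any sufficiently $C^2$-small convex change of the latencies or failure probabilities.

**Theorem 1 (routing).**

(a) There is a routing game on three M/M/1 links in which round-robin best response has a non-constant periodic orbit. There are also such games in which the equilibrium is linearly unstable.

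(b) There is a routing game with eight players and three links in which round-robin best response fails robustly. The latencies can be taken to be polynomials.

This answers the question of [1] and disproves the conjecture of [7]. Three is the smallest possible number of links.

**Theorem 2 (commons).** There is a fragile commons with four loss-averse players, equal endowments, two fragile resources, constant returns and strictly convex failure probabilities, in which round-robin best response fails robustly. Non-convergent trajectories also exist with unit endowments under the exact assumptions of [3].

**Theorem 3 (damping).** There is a routing game on eight links in which the flow $\dot x=\mathrm{BR}(x)-x$ fails robustly, where $\mathrm{BR}$ is the joint best-response map. Its equilibrium is linearly unstable under $x\mapsto x+\eta(\mathrm{BR}(x)-x)$ for every $\eta\in(0,1]$. For all small $\eta$, it is also linearly unstable under damped round-robin updates in every fixed order.

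**Theorem 4 (a rule that converges).** Under the hypotheses of Section 6, routing games and fragile commons have a unique equilibrium. An explicit rule, in which each player uses only her own preferences and the current loads, converges to it from every profile. The equilibrium in the model of [3] is unique, which proves their finiteness conjecture.

The examples for Theorems 1(a) and 3 have many players. We do not determine the least number of players for which convergence can fail.

## 2. One round of best responses

In Sections 2–5 we take $\alpha_i=1$ and smooth cost functions. A commons is then a routing game with player-specific costs $c_{ie}=-f_{ie}$ and an extra link of cost zero, the safe resource. In our examples these costs are convex on the relevant range.

A strategy is a best response exactly when the marginal cost $c_{ie}(X_e)+x_{ie}c_{ie}'(X_e)$ has one value $\lambda_i$ on the resources used and is at least $\lambda_i$ on the others. Call an equilibrium $x^*$ **regular** if the latter inequalities are strict.

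Near a regular equilibrium, best responses keep their equilibrium supports and are smooth, by the implicit function theorem. Denote first-order variations by hats. On every resource used by $i$,
$$s_{ie}\,(\hat x_{ie}+b_{ie}\hat X_e)=\mu_i,\qquad s_{ie}=c'_{ie},\qquad b_{ie}=1+x_{ie}\frac{c''_{ie}}{c'_{ie}}\ge1. \tag{1}$$
Here $\mu_i$ is the variation of $\lambda_i$, and all quantities refer to the profile just after $i$ moves. If $i$ uses the safe resource, then $\mu_i=0$.

**Prescribing an equilibrium.** Choose numbers $\lambda_i$, $\gamma_e$, $w_e>0$ and $\kappa_e\ge0$, with $\lambda_i\ne\gamma_e$. Put $x^*_{ie}=w_e(\lambda_i-\gamma_e)_+$ and $d_i=\sum_e x^*_{ie}$. Take convex increasing latencies with $c_e=\gamma_e$, $c_e'=1/w_e$ and $c_e''=\kappa_e/w_e^2$ at $X_e^*$. Then $x^*$ is a regular equilibrium of this routing game, and on used links
$$b_{ie}=1+\kappa_e(\lambda_i-\gamma_e). \tag{2}$$
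Adding one constant to all latencies makes them positive and changes no best response.

**Three resources.** Suppose player $0$ uses resources $A,B,C$, while players $1,\dots,k$ use only $A$ and $B$. In a commons, $C$ is the safe resource. The order of play is $0,1,\dots,k$.

Player $0$ moves first, so her previous strategy is irrelevant. One round is therefore a smooth map $F$ of the $k$ coordinates $x_{jA}-x^*_{jA}$, with $F(0)=0$. We compute its derivative $t\mapsto t'$ at any point where the supports are as stated. Put
$$S=\sum_{j=1}^k t_j,\qquad D_j=\sum_{i=1}^j(t_i'-t_i),\qquad \beta_e=\frac1{1+b_{0e}}.$$

Player $0$ faces the load variation $(S,-S,0)$. After her move, the load variations on $A$ and $B$ are $gS$ and $-hS$ for some $g,h$. In a commons, (1) gives $g=\beta_A$ and $h=\beta_B$. In a routing game, (1) and $\sum_e\hat X_e=0$ give
$$g=\beta_A+\pi_A(\beta_B-\beta_A),\qquad h=\beta_B+\pi_B(\beta_A-\beta_B),\qquad \pi_e=\frac{\beta_e/s_{0e}}{\sum_{e'}\beta_{e'}/s_{0e'}}. \tag{3}$$
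In both cases $0<g,h\le\frac12$.

After player $j$ moves, the load variations on $A$ and $B$ are $gS+D_j$ and $-(hS+D_j)$. Equating the two left sides of (1) gives
$$t_j'=-\ell_j(a_jS+D_j), \tag{4}$$
where
$$\psi_j=\frac{s_{jA}}{s_{jA}+s_{jB}},\qquad \ell_j=\psi_jb_{jA}+(1-\psi_j)b_{jB},\qquad \ell_ja_j=\psi_jb_{jA}\,g+(1-\psi_j)b_{jB}\,h .$$
Thus $a_j$ is a weighted average of $g$ and $h$.

**Lemma 5.** Put $\sigma=1-1/z$ and
$$\chi(z)=z+\sum_{j=1}^k\ell_ja_j\prod_{i=j}^k\frac1{1+\sigma\ell_i}.$$

1. $DF$ is invertible.
2. In $|z|\ge1$, the eigenvalues of $DF$ are the zeros of $\chi$, with the same multiplicities. The number $1$ is not an eigenvalue.
3. If all $a_j$ are equal, all eigenvalues have modulus less than $1$. This applies to affine costs, where $g=h=\frac12$.

*Proof.* (1) Suppose $t'=0$. Then $D_k=-S$, so (4) gives $(a_k-1)S=0$ and hence $S=0$. Now (4) gives $D_j=0$ for all $j$, so $t=0$.

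(2) Write (4) as $Pt'=Qt$, where $P$ is triangular with diagonal entries $1+\ell_j$. Then $zP-Q=M+u\mathbf 1^{\mathsf T}$, where $u_j=\ell_ja_j$ and
$$(Mv)_j=zv_j+(z-1)\ell_j\sum_{i\le j}v_i .$$
For $|z|\ge1$ we have $\operatorname{Re}\sigma\ge0$, so $\det M=z^k\prod_i(1+\sigma\ell_i)\ne0$. The partial sums $V_j$ of the entries of $M^{-1}u$ satisfy $(1+\sigma\ell_j)V_j=V_{j-1}+\ell_ja_j/z$. Hence
$$\det(zP-Q)=(1+V_k)\det M=\frac{\chi(z)}{z}\det M .$$
Also $\chi(1)>0$.

(3) If $a_j=a$ for all $j$, the sum telescopes:
$$\sigma\chi(z)=z-1+a-a\prod_i(1+\sigma\ell_i)^{-1}.$$
For $|z|\ge1$ and $z\ne1$, we have $|z-1+a|\ge a$, while the product has modulus less than $1$. So $\chi(z)\ne0$. ∎

This identifies the mechanism. The third resource makes $g\ne h$ possible. Players who weight $A$ and $B$ differently then have different $a_j$, and the order of play can amplify an oscillation.

## 3. Robust failure

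Linear instability alone does not prove non-convergence, because a trajectory could leave a neighbourhood of the equilibrium and later return along the stable manifold. The next lemma excludes this. Its measure-zero step follows Lee et al. [14].

**Lemma 6.** Let $x^*$ be a regular equilibrium, taken as the origin. Let $F$ be the round map above or the time-one map of $\dot x=\mathrm{BR}(x)-x$. Suppose that

1. $DF(0)$ has an eigenvalue of modulus greater than $1$;
2. when each cost function is replaced by its tangent line at $X_e^*$, all eigenvalues have modulus less than $1$.

Then the latencies or failure probabilities can be changed, keeping their values and first two derivatives at $X^*$, so that the dynamic fails robustly. They need only be prescribed on fixed, arbitrarily short intervals around the $X_e^*$. Any smooth convex increasing extension will do.

*Proof.* Let $c$ be one of these functions and write $u=X-X_e^*$. For $\xi>0$ define
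$$c^\xi(X)=c(X_e^*)+c'(X^*_e)\,u+c''(X^*_e)\Big(\xi\sqrt{\xi^2+u^2}-\xi^2\Big).$$
This function is convex, is increasing for small $\xi$, and agrees with $c$ to second order at $X_e^*$. So the resulting map $F^\xi$ fixes $0$, and $DF^\xi(0)=DF(0)$.

As $\xi\to0$, $c^\xi$ tends to the tangent line in $C^1$. Each player's limiting problem is strictly convex, so best responses converge uniformly. By regularity they keep their equilibrium supports on a neighbourhood of $x^*$ that does not depend on small $\xi$.

Hence $F^\xi\to F^0$ uniformly near $0$, where $F^0$ is the map for the tangent costs and is linear near $0$. For the flow this uses Gronwall's inequality, and we work in the affine hull of the strategy space, to which $\mathrm{BR}$ extends smoothly near $x^*$.

By hypothesis 2, $F^0$ is a strict contraction in some norm. Take a closed ball $U$ in this norm, so small that all loads arising from it lie inside the given intervals. Fix $\xi$ so small that $F^\xi(U)\subset\operatorname{int}U$. On $U$ the map $F^\xi$ is a local diffeomorphism, either by Lemma 5(1) or because it is the time-one map of a flow.

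We use the centre-stable manifold theorem [15, Theorem III.7]. For a $C^1$ local diffeomorphism, the points whose forward orbits stay close enough to a fixed point lie in a $C^1$ disc $W$. The dimension of $W$ is the number of eigenvalues of modulus at most $1$. By hypothesis 1, $W$ is a null set.

A convergent orbit converges to an equilibrium. The equilibrium is unique (Section 6), so the orbit eventually lies in $W$. The points of $U$ with convergent orbits therefore lie in $\bigcup_t(F^\xi|_U)^{-t}(W)$, which is null.

For round-robin play, an initial profile near $x^*$ may have larger supports. The first round maps such profiles smoothly into $U$. This map is a submersion near $x^*$, by Lemma 5(1), so the preimage of a null set is null.

Finally, a small perturbation of the game changes $F^\xi$ slightly in $C^1(U)$. It preserves the trapping inclusion, the invertibility of the derivative, and the existence of an unstable fixed point. ∎

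Below we use Hurwitz's theorem repeatedly. If holomorphic functions converge locally uniformly to a limit that is not identically zero, their zeros converge to its zeros, with multiplicity.

### Proof of Theorem 1(b)

Take $k=7$ and prescribe
$$\lambda_0=1+2\varepsilon,\qquad \lambda_1=\lambda_2=\lambda_3=1,\qquad \lambda_4=\dots=\lambda_7=\varepsilon,$$
with the following link data.

| link | $\gamma_e$ | $w_e$ | $\kappa_e$ |
|---|---|---|---|
| $A$ | $0$ | $\varepsilon$ | $K$ |
| $B$ | $-1/\varepsilon$ | $1$ | $K^2$ |
| $C$ | $1+\varepsilon$ | $1$ | $0$ |

The supports are those of Section 2, and $\psi_j=\psi=1/(1+\varepsilon)$.

Let $K\to\infty$. Since $\beta_C=\frac12$ and $\beta_A,\beta_B\to0$, (3) gives $g/\beta_A\to1$ and $h/\beta_B\to1$. By (2),
$$\ell_1\to\infty,\qquad \frac{\ell_j}{\ell_1}\to\frac{\lambda_j+1/\varepsilon}{1+1/\varepsilon},\qquad \ell_ja_j\to\psi\frac{\lambda_j}{\lambda_0}+(1-\psi)\frac{\lambda_j+1/\varepsilon}{\lambda_0+1/\varepsilon}.$$
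Now let $\varepsilon\to0$. The ratios $\ell_j/\ell_1$ tend to $1$. The products $\ell_ja_j$ tend to $1$ for $j\le3$ and to $0$ for $j\ge4$.

Put $z=e^{s/\ell_1}$ and $y=1+s$. Along a suitable sequence of parameters, locally uniformly in $\operatorname{Re}s>0$,
$$\chi(z)\to1+y^{-5}+y^{-6}+y^{-7}=y^{-7}q(y),\qquad q(y)=y^7+y^2+y+1 .$$

At $y_0=1.02+0.6i$, direct evaluation gives $|q(y_0)|<0.046$ and $|q'(y_0)|>16.1$. Since $q'/q$ is the sum of $1/(y-y_r)$ over the roots $y_r$, some root lies within $7|q(y_0)/q'(y_0)|<0.02$ of $y_0$. That root has $\operatorname{Re}s>0$.

So for suitable $\varepsilon$ and $K$, $\chi$ has a zero with $|z|>1$. Lemmas 5 and 6 give robust failure. The resulting latencies can be approximated in $C^2$ by convex increasing polynomials. ∎

### Proof of Theorem 2

Give each player endowment $\frac1{10}$. Prescribe the investments in $(A,B)$ as
$$x_0^*=(\varepsilon,\tfrac1{10}-2\varepsilon),\qquad x_1^*=(\tfrac1{20},\tfrac1{20}),\qquad x_2^*=x_3^*=(2\varepsilon,\tfrac1{10}-2\varepsilon).$$
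The loads are $X_A^*=\frac1{20}+5\varepsilon$ and $X_B^*=\frac7{20}-6\varepsilon$. At these loads prescribe
$$p_A=0.04,\quad p_A'=1,\qquad p_B=0.01,\quad p_B'=0.1,\qquad p_e''=Kp_e' .$$

For small $\varepsilon$, each tangent line is negative at $0$ and less than $1$ at $1$. So the functions $p_e^\xi$ of Lemma 6 extend from fixed short intervals to smooth functions on $[0,1]$ with $p_e(0)=0$, $p_e(1)=1$ and $p_e',p_e''>0$.

We now choose preferences that make $x^*$ a regular equilibrium. Put $m_{ie}=p_e+x_{ie}^*p_e'$. The marginal utility of $i$ on $e$ is $r_e(1-m_{ie})-k_im_{ie}$. Set $k_0=5$ and take constant returns $r_e=5m_{0e}/(1-m_{0e})$, so both marginal utilities of player $0$ vanish. For $j\ge1$, choose $k_j$ so that her two marginal utilities are equal. We check that their common value is positive.

- For $j=1$ and $\varepsilon\to0$, we have $r\to(5/24,\,5/49)$ and $m_1=(0.09,\,0.015)$. Hence $k_1\to1.187\ldots$, and the common value tends to $0.082\ldots$.
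- For $j=2,3$, we get $5-k_j=(r_A+5)\varepsilon/(m_{0A}-m_{0B}+\varepsilon)$, which is small and positive. The common value is $(5-k_j)m_{0B}>0$.

So for small $\varepsilon$ the equilibrium is regular, has the supports of Section 2, and all $k_i>1$. The numbers $\psi_j$ do not depend on $K$ and have limits in $(0,1)$ as $\varepsilon\to0$.

Here $b_{ie}=1+Kx^*_{ie}$. As $K\to\infty$,
$$\frac{\ell_j}{K}\to L_j=\psi_jx^*_{jA}+(1-\psi_j)x^*_{jB},\qquad \ell_ja_j\to G_j=\psi_j\frac{x^*_{jA}}{x^*_{0A}}+(1-\psi_j)\frac{x^*_{jB}}{x^*_{0B}} .$$
With $z=e^{s/K}$, the function $\chi(z)\prod_i(1+\sigma\ell_i)$ tends to
$$(1+L_1s)(1+L_2s)^2+G_2(1+L_1s)(2+L_2s)+G_1 .$$

As $\varepsilon\to0$, the numbers $L_1,L_2,G_2$ have finite positive limits, while $G_1\to\infty$. The roots of this cubic are therefore asymptotic to the cube roots of $-G_1/(L_1L_2^2)$, and two of them have positive real part. Fix $\varepsilon$ small and then $K$ large. Then $\chi$ has a zero with $|z|>1$, and Lemmas 5 and 6 apply.

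For the normalization of [3], take ten copies of each fragile resource and unit endowments. Profiles that treat copies equally are preserved by best responses, and they follow the dynamics just analysed. Each $f_{ie}=r_e-(r_e+k_i)p_e$ has $f'_{ie},f''_{ie}<0$ on $(0,1)$, as [3] requires. ∎

## 4. Exact cycles on M/M/1 links

Here we may not alter the latencies, so we obtain cycles from a standard bifurcation argument.

**Lemma 7.** Let $F_\theta$, $\theta\in\mathbb R^2$, be a smooth family of maps near $0\in\mathbb R^k$, with $F_\theta(0)=0$. Suppose the only eigenvalues of $DF_{\theta_0}(0)$ on the unit circle are a simple non-real pair $z_0,\bar z_0$, with $z_0^q=1$. Suppose the continuation $\theta\mapsto z(\theta)\in\mathbb C$ of $z_0$ has invertible derivative at $\theta_0$. Then arbitrarily near $(\theta_0,0)$ there are $(\theta,t)$ with $t\ne0$ and $F^q_\theta(t)=t$.

*Proof.* Choose linear coordinates $\mathbb C\times\mathbb R^{k-2}$, depending smoothly on $\theta$, in which $DF_\theta(0)=z(\theta)\oplus M(\theta)$. For real $\varepsilon$ put
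$$G(\varepsilon,\theta,y)=\varepsilon^{-1}(F_\theta^q-\mathrm{id})(\varepsilon,\varepsilon y).$$
This extends smoothly to $\varepsilon=0$, with
$$G(0,\theta,y)=\big(z(\theta)^q-1,\ (M(\theta)^q-I)y\big).$$
At $(\theta_0,0)$ this vanishes and has invertible derivative in $(\theta,y)$. The implicit function theorem gives a zero of $G$ for every small $\varepsilon$. ∎

### Proof of Theorem 1(a)

**The family.** Prescribe $(\gamma_A,\gamma_B,\gamma_C)=(1,2,1/v)$ with $0<v<\frac15$, and put $w_e=\gamma_e^{-2}$ and $\kappa_e=2/\gamma_e$. These are the data of M/M/1 links with capacities $C_e=X_e^*+1/\gamma_e$. By (2), $b_{ie}=2\lambda_i/\gamma_e-1$.

Player $0$ has $\lambda_0>1/v$. She is followed by $2N$ players with $\lambda=5$, and then by $5N$ players with $\lambda=\frac52$. Call these groups I and II.

We have $\psi_j=\frac15$. With $V=\frac32+v$, (3) gives
$$g=\frac{5+2v}{4V\lambda_0},\qquad h=\frac{5+4v}{4V\lambda_0}.$$
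The pair $(b_{jA},b_{jB})$ is $(9,4)$ in group I and $(4,\frac32)$ in group II. Hence
$$\ell_{\rm I}=5,\quad a_{\rm I}=\frac{125+82v}{100V\lambda_0},\qquad \ell_{\rm II}=2,\quad a_{\rm II}=\frac{125+80v}{100V\lambda_0}.$$

In place of $(v,\lambda_0)$, use the parameters
$$\rho=\frac{a_{\rm I}}{a_{\rm II}}=\frac{125+82v}{125+80v},\qquad \tau=\frac1{10Na_{\rm II}} .$$
This change of parameters is a diffeomorphism, and $\rho$ ranges over an interval $(1,\bar\rho)$. For fixed $(\rho,\tau)$, $\lambda_0$ is proportional to $N$, so $\lambda_0>1/v$ for large $N$.

Put $z=e^{s/(10N)}$, $R_{\rm I}=(1+5\sigma)^{-2N}$ and $R_{\rm II}=(1+2\sigma)^{-5N}$. Summing the two geometric series in $\chi$ gives
$$\Phi_N(s):=\frac{\sigma\chi(z)}{a_{\rm II}}=10N\tau(z-1)+1-R_{\rm II}+\rho R_{\rm II}(1-R_{\rm I}). \tag{5}$$
As $N\to\infty$, this converges, locally uniformly and with all derivatives, to
$$\Phi(s)=\tau s+(1-e^{-s})(1+\rho e^{-s}).$$

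**The limit equation.** For real $u$,
$$\operatorname{Re}\Phi(iu)=(1-\cos u)(1+\rho+2\rho\cos u),\qquad \operatorname{Im}\Phi(iu)=\tau u-(\rho-1-2\rho\cos u)\sin u .$$
Choose a rational multiple $\omega$ of $\pi$ in $(2\pi/3,\pi)$, so close to $\pi$ that $\rho_0=-1/(1+2\cos\omega)$ lies in $(1,\bar\rho)$. Put $\tau_0=2\rho_0\sin\omega/\omega$.

At $(\rho_0,\tau_0)$, the imaginary zeros of $\Phi$ are exactly $0$ and $\pm i\omega$. Indeed, the real part forces $\cos u=1$ or $\cos u=\cos\omega$. In the first case the imaginary part gives $u=0$. In the second it gives $\tau_0u=2\rho_0\sin u$, so $|u|=\omega$.

These zeros are simple, because
$$\Phi'(0)=\tau_0+1+\rho_0>0,\qquad \operatorname{Im}\Phi'(i\omega)=(3\rho_0+1)\sin\omega>0 .$$
Moreover $\partial_\tau\Phi(i\omega)=i\omega$, while
$$\operatorname{Re}\partial_\rho\Phi(i\omega)=(1-\cos\omega)(1+2\cos\omega)\ne0 .$$
So these two partial derivatives are linearly independent over $\mathbb R$.

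**Finite $N$.** The condition $\Phi_N(i\omega)=0$ is a pair of real linear equations in $(\rho,\tau)$, whose matrix has a nonsingular limit. For large $N$ it has a solution $\theta_N\to(\rho_0,\tau_0)$. At $\theta_N$, the root of unity $z_N=e^{i\omega/(10N)}$ is a simple eigenvalue of $DF(0)$. By the linear independence above, its derivative in $(\rho,\tau)$ is invertible.

It remains to exclude other eigenvalues on the unit circle. Let $z=e^{iu/(10N)}$ be one, with $|u|\le10N\pi$. Since $|R_{\rm I}|,|R_{\rm II}|\le1$, (5) gives $10N\tau|z-1|\le2+2\rho$. So $u$ is bounded independently of $N$, and for large $N$ the point $iu$ is close to $0$ or $\pm i\omega$. By Hurwitz's theorem, $\Phi_N$ has just one zero near each of these three points, namely the point itself. The value $z=1$ is not an eigenvalue, by Lemma 5.

Fix a large $N$. Lemma 7 gives an M/M/1 game and a periodic point $t\ne0$ of its round map. This point is not fixed, since the equilibrium is unique [1]. Finally, $z(\theta)$ covers a neighbourhood of $z_N$, so nearby parameters give $|z|>1$. ∎

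## 5. Damping does not help: proof of Theorem 3

Let $J$ be the Jacobian of $\mathrm{BR}(x)-x$ at a regular equilibrium of a routing game. Let $\hat x$ be a variation with the equilibrium supports, and let $\hat X=\sum_i\hat x_i$.

The equation $J\hat x=\nu\hat x$ says that the best response of $i$ varies by $(1+\nu)\hat x_i$. The load after that response varies by $\hat X+\nu\hat x_i$. By (1), the equation is therefore equivalent to
$$\big(1+\nu(1+b_{ie})\big)\hat x_{ie}=w_e\mu_i-b_{ie}\hat X_e\ \text{ on used links},\qquad \sum_e\hat x_{ie}=0. \tag{6}$$
Every eigenvalue other than $-1$ arises in this way, because best responses keep their supports.

**Affine costs are stable.** Suppose all $b_{ie}=1$. Multiply (6) by $\overline{\hat x_{ie}}/w_e$ and sum:
$$(1+2\nu)\sum_{i,e}\frac{|\hat x_{ie}|^2}{w_e}+\sum_e\frac{|\hat X_e|^2}{w_e}=0 .$$
So $\nu\le-\frac12$, which is hypothesis 2 of Lemma 6.

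**An unstable game.** Take four types $i=1,\dots,4$, with $N^i$ players of type $i$ and $\lambda_i=6-i$. Give each link a level $j(e)$ and an offset $\delta_e\in(0,1)$, and put $\gamma_e=\lambda_{j(e)}-\delta_e$. Link $e$ is then used by exactly the types $i\le j(e)$. The eight links are as follows.

| level | $\delta_e$ | $w_e$ | $\kappa_e$ |
|---|---|---|---|
| each $j=2,3,4$ | $1/2$ | $\varepsilon^j$ | $\varepsilon^{-4}$ |
| each $j=2,3,4$ | $1/100$ | $\varepsilon^j$ | $\frac{100}{101}\varepsilon^{-5}$ |
| $1$ | $1/2$ | $\varepsilon^5$ | $0$ |
| $4$ | $1/2$ | $1000\,\varepsilon^5$ | $0$ |

We seek an eigenvector with $\operatorname{Re}\nu>0$ that is constant on each type. Use the first equation of (6) to express $\hat x_{ie}$ through the twelve unknowns $\mu_i$ and $\hat X_e$. The remaining conditions are the twelve equations
$$\sum_{i\le j(e)}N^i\hat x_{ie}=\hat X_e\ \ (\text{all }e),\qquad \sum_e\hat x_{ie}=0\ \ (i=1,2,3),\qquad \sum_e\hat X_e=0 .$$
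They imply $\sum_e\hat x_{4e}=0$. Their coefficients are holomorphic in $\operatorname{Re}\nu>0$, and any nonzero solution has $\hat x\ne0$.

Divide the equation for link $e$ by $N^{j(e)}$ and let $N\to\infty$. It becomes $\hat x_{j(e)e}=0$, that is, $\hat X_e=w_e\mu_{j(e)}/b_{j(e)e}$. Eliminating $\hat X$ changes the determinant by a nowhere-vanishing factor and leaves
$$\sum_{e:\,j(e)>i}w_e\,\frac{\mu_i-(b_{ie}/b_{j(e)e})\,\mu_{j(e)}}{1+\nu(1+b_{ie})}=0\quad(i=1,2,3),\qquad \sum_e\frac{w_e\,\mu_{j(e)}}{b_{j(e)e}}=0. \tag{7}$$

Put $\nu=\varepsilon^5s$. Divide the $i$th equation by $\varepsilon^{i+1}$ and the last by $\varepsilon^5$, and let $\varepsilon\to0$. The ratios $b_{ie}/b_{j(e)e}$ stay bounded, and the denominators have modulus at least $1$. So in the $i$th equation only the two nonlinear links of level $i+1$ survive. In the last equation only the two affine links survive. The limit is
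$$\mu_i-3\mu_{i+1}+\frac{\mu_i-101\mu_{i+1}}{1+s}=0\quad(i=1,2,3),\qquad \mu_1+1000\mu_4=0 .$$

Up to a nonvanishing factor, its determinant is
$$(3s+104)^3+1000(s+2)^3=1027s^3+8808s^2+109344s+1132864 .$$
Since $8808\cdot109344<1027\cdot1132864$, the Routh–Hurwitz criterion gives two roots with positive real part.

By Hurwitz's theorem, for small $\varepsilon$ the determinant of (7) has an isolated zero with $\operatorname{Re}\nu>0$. Fix such an $\varepsilon$. By Hurwitz's theorem again, for large $N$ the matrix $J$ has an eigenvalue with $\operatorname{Re}\nu>0$.

Lemma 6 now gives robust failure of the flow, without changing $J$. The simultaneous damped map has the eigenvalue $1+\eta\nu$, whose modulus exceeds $1$ for every $\eta>0$. A damped round in any fixed order has Jacobian $I+\eta J+O(\eta^2)$, so it is unstable for small $\eta$. ∎

## 6. A rule that converges

Let $D=\sum_id_i$. We allow two classes of games.

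- **Routing.** The latencies may be player-specific. They are $C^1$ and convex on $[0,D]$, with $c_{ie}'>0$. Put $f_{ie}=-c_{ie}$, $\alpha_i=1$ and $Z_{ie}=X_e$. An M/M/1 delay fits after being continued affinely beyond a threshold between its equilibrium load and its capacity.
- **Commons.** Each $f_{ie}$ has a zero $\omega_{ie}>0$ and is negative beyond it. It is $C^1$ with $f'_{ie}<0$ on $[0,\omega_{ie}]$, and log-concave on $[0,\omega_{ie})$. Put $Z_{ie}=\min(X_e,\omega_{ie})$.

For a load vector $X$ with entries in $[0,D]$, let $R_i(X)$ be the feasible strategy $y$ that maximizes
$$\sum_e\Big[y_e^{\alpha_i}f_{ie}(Z_{ie})+\frac{y_e^{\alpha_i+1}}{\alpha_i+1}f_{ie}'(Z_{ie})\Big].$$
This objective is strictly concave in $y$ and jointly continuous, so $R_i$ is well defined and continuous. It is a multi-resource version of the replacement function of aggregative games [16]. It gives the strategy that would meet the player's optimality conditions if the total loads, including her own share, were $X$. Put $H=\sum_iR_i$.

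**Theorem 4 (precise form).** These games have a unique equilibrium $x^*$. Consider
$$x_i^{t+1}=(1-\eta_t)\,x_i^t+\eta_tR_i(X^t),\qquad 0<\eta_t\le1 .$$

1. If $\eta_t\to0$ and $\sum_t\eta_t=\infty$, then $x^t\to x^*$ from every profile.
2. If $H$ is $\Lambda$-Lipschitz in $\ell_1$ and $\eta_t=\eta\le1/(1+\Lambda)$, then $x^t\to x^*$ and $\|X^t-X^*\|_1\le(1-\eta)^t\|X^0-X^*\|_1$.
3. A commons still has at most one equilibrium if $f'_{ie}(0)=0$ is allowed.

Part 3 covers the decreasing-returns case of [2], where $-f/f'$ is shown to be decreasing. It also covers [3], where $f$ is concave and decreasing. The generalized equilibria of [3] are exactly the Nash equilibria, since their constraints only forbid investments with negative utility.

*Proof.* Fix a player and drop her index. Let
$$M_e(y,X_e)=\alpha y^{\alpha-1}f_e(Z_e)+y^\alpha f_e'(Z_e),$$
taking the limit at $y=0$. A feasible $y$ equals $R(X)$ exactly when, for some $\lambda$,
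$$M_e(y_e,X_e)\le\lambda\ \text{ for all }e,\quad\text{with equality if }y_e>0. \tag{8}$$
In a commons we also require $\lambda\ge0$, with $\lambda=0$ unless the endowment is exhausted.

**Monotonicity.** If $y>y'\ge0$ and $X_e\ge X_e'$, then
$$M_e(y,X_e)<M_e(y',X_e'), \tag{9}$$
provided, in a commons, that the left side is nonnegative. For routing this follows from convexity. In a commons the proviso forces $f_e(X_e)>0$, and
$$M_e=y^{\alpha-1}\cdot f_e\cdot\big(\alpha-y|f'_e|/f_e\big).$$
On passing to $(y',X'_e)$, the first two factors are positive and do not decrease. The last factor strictly increases, by log-concavity.

**Equilibria.** A profile is an equilibrium exactly when $x_i=R_i(X)$ for all $i$. For necessity, (8) is the first-order condition; in a commons, a best response invests only where $f_e(X_e)>0$. For sufficiency, (8) and (9) show that $x_{ie}$ maximizes $y^\alpha f_e(X_e-x_{ie}+y)-\lambda y$ for each $e$. So equilibria correspond to fixed points of $H$, and one exists by Brouwer's theorem.

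**Comparison.** We adapt the exchange argument of [1]. Suppose $X\ge X'$ on a set $P$ of resources and $X\le X'$ off $P$. Let $y$ and $y'$ satisfy (8) at $X$ and $X'$, with multipliers $\lambda$ and $\lambda'$. Writing $y(P)=\sum_{e\in P}y_e$, we claim that
$$y(P)\le y'(P). \tag{10}$$

Otherwise some $e\in P$ has $y_e>y_e'$, and (8) and (9) give $\lambda<\lambda'$. In a commons this forces $y'$ to exhaust the endowment. So in either class some $e\notin P$ has $y'_e>y_e$. The same argument then gives $\lambda'<\lambda$, a contradiction.

**Uniqueness.** Given two equilibria, sum (10) over players with $P=\{e:X_e>X'_e\}$. This gives $X(P)\le X'(P)$, so $P$ is empty. By symmetry $X=X'$. Taking $P=\{e\}$ in (10) then gives $x=x'$.

At an equilibrium, $y_e>0$ implies $X_e>0$. So this argument needs $f_e'<0$ only at positive loads, which proves part 3.

**Part 1.** Let $V_t=\sum_e(X^t_e-X_e^*)_+$ and $P=\{e:X_e^{t+1}>X_e^*\}$. By (10), $H(X^{t+1})(P)\le X^*(P)$. Hence
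$$V_{t+1}=(1-\eta_t)(X^t-X^*)(P)+\eta_t\big(H(X^t)-X^*\big)(P)\le(1-\eta_t)V_t+\eta_t\|H(X^t)-H(X^{t+1})\|_1 .$$
The last norm tends to $0$ by uniform continuity, so $V_t\to0$. The negative parts are handled in the same way. Thus $X^t\to X^*$, so $R_i(X^t)\to x_i^*$, and therefore $x_i^t\to x_i^*$.

**Part 2.** Raise one coordinate $X_e$ by $\Delta>0$. By (10), no other coordinate of $H$ decreases, and the sum of the coordinates of $H$ does not increase. Also $H_e$ falls by at most $\Lambda\Delta$.

So every coordinate of $T=(1-\eta)\,\mathrm{id}+\eta H$ weakly increases, and the increases sum to at most $(1-\eta)\Delta$. Changing coordinates one at a time shows that $T$ contracts $\ell_1$ distances by the factor $1-\eta$. Since $X^{t+1}=T(X^t)$, the bound follows, and $x^t\to x^*$ as in part 1. ∎
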